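\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\so}{\mathrm{SO}(n)}
\newcommand{\lag}{\mathfrak{so}(n)}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Kac's walk on $\so$]{On the Mixing Time of Kac's Walk and Products of Random Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pillai and Smith proved in 2016 that the total variation mixing time of Kac's walk on $\so$ lies between $\binom n2$ and $10^7n^4\log(n)$ for large $n$. We give a short, self-contained proof of their theorem, with the better upper bound $4n^2\log(n)$. The proof is one integration by parts in the rotation angles. All of its error terms are controlled by a product of random orthogonal projections, whose second moment can be computed exactly. It needs no coupling, spectral gap, concentration inequality or estimate on the singular values of a Jacobian.
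\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac} modelled the collisions in a gas by random rotations of pairs of coordinates. Multiplying these rotations together gives a Markov chain on the special orthogonal group, now called Kac's walk on $\so$.

Let $n\geq2$ and number the coordinate planes of $\mathbb{R}^n$ from $1$ to $N=\binom n2$. If plane $i$ is spanned by $e_k$ and $e_\ell$ with $k<\ell$, put $a_i=e_ke_\ell^\dag-e_\ell e_k^\dag$, where $\dag$ denotes transpose. Then $\mathrm{R}(i,\theta)=\exp(\theta a_i)$ rotates that plane through the angle $\theta$. The walk is given by
\[
X_t=\mathrm{R}(i_t,\theta_t)X_{t-1},\qquad t\geq1,
\]
where the planes $i_t\in\{1,\ldots,N\}$ and the angles $\theta_t\in\mathbb{R}/2\pi\mathbb{Z}$ are all independent and uniform.

Write $\mathcal{L}(X)$ for the law of $X$ and $\mu$ for the Haar probability measure on $\so$. The worst-case distance to equilibrium after $T$ steps is
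\[
d_n(T)=\sup_{X_0=x\in\so}\|\mathcal{L}(X_T)-\mu\|_\TV,
\qquad\text{where}\quad \|\nu-\mu\|_\TV=\sup_A|\nu(A)-\mu(A)|.
\]
We prove the following.

\begin{theorem}\label{ThmMain}
For all $n\geq2$ and $T\geq1$,
\begin{equation}\label{IneqMain}
d_n(T)\leq 65\,n^{3/2}\,T\,e^{-T/n^2}.
\end{equation}
In particular, $d_n(T)\to0$ as $n\to\infty$ along every sequence $T=T(n)\geq4n^2\log(n)$. On the other hand, $d_n(T)=1$ whenever $T<N$.
\end{theorem}

This contains Theorem 1.1 of Pillai and Smith \cite{PS18}, which has the same lower bound and asserts convergence for $T>10^7n^4\log(n)$.

\subsection{Motivations}
Each step of the walk changes only two rows of a matrix. For this reason it has been proposed as a cheap sampler of random rotations \cite{Hastings} and as a tool for dimension reduction \cite{AC}. A bound on $d_n(T)$ justifies using $X_T$ in place of a Haar matrix, whatever is done with it afterwards.

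\subsection{Previous Work}
The spectral gap of the walk is known exactly \cite{CCL,Maslen}, and Oliveira \cite{Oliveira} proved that $O(n^2\log(n))$ steps suffice in Wasserstein distance. Neither fact bounds $d_n(T)$ by itself, because the steps are singular with respect to $\mu$. The first total variation bound, due to Diaconis and Saloff-Coste \cite{DSC}, was exponential in $n^2$, and the first polynomial one is due to Jiang \cite{Jiang17}. The proof in \cite{PS18} follows Oliveira's coupling with a non-Markovian one, and rests on a lower bound for the smallest singular value of a random Jacobian with dependent entries.

Recent preprints go further. Pillai and Smith \cite{PS26} obtain the order $O(n^2\log(n))$. They run Oliveira's coupling, add Gaussian noise to the angles, and bound the resulting covariance by the matrix Freedman inequality. They then prove a Gaussian approximation in logarithmic coordinates and carry it back to the group. Jiang \cite{Jiang26} obtains the optimal order $O(n^2)$ by a considerably longer argument, which combines the spectral gap, a resolvent analysis of the covariance, a measure-preserving flow of the angles and a localized integration by parts. That order had been claimed by Liu \cite{Liu}, in a preprint that \cite{Jiang26} reports as withdrawn.

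\subsection{Our Contributions}
The order $n^2\log(n)$ is thus already known, and the contribution of this note is the proof. Several of its ingredients are borrowed. Trading a derivative in the starting point for derivatives in the noise is Bismut's method \cite{Bismut}. Hairer and Mattingly \cite{HM} make this trade up to a small residual, and localizing an integration by parts is standard (see, \textit{e.g.}, \cite{BCP}). This point of view, and the directions $v_t$ below, appear for Kac's walk in \cite{PS26,Jiang26}. The paper \cite{Jiang26} also exploits corrections to an angle that do not depend on that angle. Our product of projections is the infinitesimal form of Oliveira's coupling, and Lemma \ref{LemmaContraction} is his contraction calculation \cite{Oliveira}. The same calculation underlies the randomized Kaczmarz algorithm \cite{SV}.

Two observations appear to be new in this setting. First, Oliveira's approximate correction can be made exact, at a cost that involves only the size of its residual and of the residual's first derivatives. Second, the residual is a trigonometric polynomial of bounded degree in each angle, so its derivatives are automatically as small as it is. Together these replace the whole second stage of \cite{PS18,PS26}. None of the results cited above is used in the proof.

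\subsection{Notation}
We equip the space $\lag$ of skew-symmetric $n\times n$ matrices with the inner product $\la a,b\ra=\frac12\mathrm{Tr}(a^\dag b)$ and its norm $|a|$. Then $a_1,\ldots,a_N$ is an orthonormal basis, and the map $\Ad(g):a\mapsto gag^{-1}$ is orthogonal for each $g\in\so$. For a unit vector $v\in\lag$, let
\[
\Pi_vh=h-\la v,h\ra v
\]
be the orthogonal projection onto $v^\perp$. For a linear map $A$ on $\lag$, we write $\|A\|=(\sum_i|Aa_i|^2)^{1/2}$ for the Hilbert--Schmidt norm. It dominates the operator norm $\|A\|_{\mathrm{Op}}$.

We fix $T\geq1$ in what follows. Once the planes $i_1,\ldots,i_T$ are given, our random variables are functions on the torus $(\mathbb{R}/2\pi\mathbb{Z})^T$, and $\partial_t$ denotes $\partial/\partial\theta_t$.

\section{Proof Strategy}

The upper bound is organized around one random linear map.

\begin{defn}[Directions and Residual]
Let $R_t=\mathrm{R}(i_t,\theta_t)$ and $W_t=R_t\cdots R_1$, with $W_0=\Id$. Define unit vectors $v_t\in\lag$ and linear maps $Q_t$ on $\lag$ by
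\[
v_t=W_{t-1}^{-1}a_{i_t}W_{t-1},\qquad Q_0=\Id,\qquad Q_t=\Pi_{v_t}Q_{t-1}.
\]
We write $W=W_T$, so that $X_T=WX_0$, and we call $Q=Q_T$ the \textit{residual}.
\end{defn}

Only the angles $\theta_s$ with $s<t$ enter the definitions of $v_t$ and $Q_{t-1}$. Hence
\begin{equation}\label{EqAdapted}
\partial_tv_t=0,\qquad \partial_tQ_{t-1}=0.
\end{equation}

\subsection{Informal Description of the Argument}
Turning the angle $\theta_t$ has the same effect on $X_T$ as moving $X_0$ in the direction $v_t$. To imitate a move of $X_0$ in an arbitrary direction $h$, we let each angle in turn absorb as much as it can of what is left of $h$. The part that is never absorbed is $Qh$, which is exponentially small in $T/N$. If we start this procedure from $(\Id-Q)^{-1}h$ instead, it absorbs exactly $h$.

Integration by parts bounds the effect on the law of $X_T$ by the divergence of this vector field on the torus of angles. By \eqref{EqAdapted}, only the factor $(\Id-Q)^{-1}$ contributes to the divergence, and that factor is nearly constant. Sections \ref{SecIBP} and \ref{SecRelating} make this precise, and Section \ref{SecProjections} estimates $Q$.

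\section{Technical Lemmas}\label{SecTech}

We record three elementary facts. Each is checked in a few lines in Appendix \ref{SecApp}.

\begin{lemma}[Two Identities]\label{LemmaIdentities}
For $1\leq t\leq T$ and $k\in\lag$,
\begin{align}
\partial_tW&=Wv_t,\label{EqDerivative}\\
(\Id-Q)k&=\sum_{t=1}^T\la v_t,Q_{t-1}k\ra\,v_t.\label{EqTelescope}
\end{align}
\end{lemma}

\begin{lemma}[Bounded Degree]\label{LemmaDegree}
Fix the planes and all angles except $\theta_t$. Then each matrix entry of $Q$ in the basis $\{a_i\}$ is a trigonometric polynomial of degree at most $4$ in $\theta_t$.
\end{lemma}

\begin{lemma}[Diameter]\label{LemmaDiameter}
Every element of $\so$ equals $e^h$ for some $h\in\lag$ with $|h|\leq\pi\sqrt{n/2}$.
\end{lemma}

\section{Integration by Parts Argument}\label{SecIBP}

We will invert $\Id-Q$ only where $Q$ is small. Fix a smooth function $\psi:\mathbb{R}\to[0,1]$ with $\psi=1$ on $(-\infty,\frac1{10}]$, $\psi=0$ on $[\frac12,\infty)$ and $|\psi'|\leq3$, and set $\chi=\psi(\|Q\|)$. This weight is smooth in the angles, does not depend on $X_0$, and satisfies
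\begin{equation}\label{IneqCutoff}
0\leq1-\chi\leq3\|Q\|,\qquad|\partial_t\chi|\leq3\|\partial_tQ\|.
\end{equation}

\begin{lemma}[Gradient Bound]\label{LemmaGradient}
For every smooth $f:\so\to[0,1]$, every $z\in\so$ and every $h\in\lag$,
\[
\left|\frac{d}{ds}\Big|_{s=0}\E\big[\chi\,f(We^{sh}z)\big]\right|\leq10\,|h|\sum_{t=1}^T\E\|\partial_tQ\|.
\]
\end{lemma}

\begin{proof}
Fix the planes. On the open set $\{\|Q\|<1\}$, let $B=(\Id-Q)^{-1}$ and $k=\chi Bh$. On the open set $\{\|Q\|>\frac12\}$, let $k=0$. The two definitions agree on the overlap, so $k$ is smooth on the whole torus, and $(\Id-Q)k=\chi h$ everywhere. By \eqref{EqTelescope},
\begin{equation}\label{EqExact}
\chi h=\sum_{t=1}^Tu_tv_t,\qquad\text{where}\quad u_t=\la v_t,Q_{t-1}k\ra.
\end{equation}
The quantity $\frac{d}{ds}\big|_{s=0}f(We^{sa}z)=\mathrm{d}f_{Wz}(Waz)$ is linear in $a\in\lag$. By \eqref{EqDerivative}, it equals $\partial_t[f(Wz)]$ when $a=v_t$. We apply this linear map to \eqref{EqExact}, take expectations, and integrate by parts on each circle:
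\begin{equation}\label{EqIBP}
\frac{d}{ds}\Big|_{s=0}\E\big[\chi\,f(We^{sh}z)\big]
=\sum_{t=1}^T\E\big[u_t\,\partial_t[f(Wz)]\big]
=-\sum_{t=1}^T\E\big[f(Wz)\,\partial_tu_t\big].
\end{equation}

By \eqref{EqAdapted}, $\partial_tu_t=\la v_t,Q_{t-1}\partial_tk\ra$. Since $|v_t|=1$ and $Q_{t-1}$ is a product of orthogonal projections, $|\partial_tu_t|\leq|\partial_tk|$. Where $\|Q\|>\frac12$ we have $\partial_tk=0$. Where $\|Q\|\leq\frac12$ we have $\|B\|_{\mathrm{Op}}\leq2$ and
\[
\partial_tk=(\partial_t\chi)Bh+\chi B(\partial_tQ)Bh.
\]
Thus, by \eqref{IneqCutoff}, $|\partial_tu_t|\leq(6+4)\,|h|\,\|\partial_tQ\|$ everywhere. Inserting this in \eqref{EqIBP} and using $0\leq f\leq1$ proves the lemma.
\end{proof}

\section{Relating Mixing Times to the Residual}\label{SecRelating}

We first dispose of the lower bound, by the same dimension count as in \cite{PS18}.

\begin{theorem}[Lower Bound]\label{ThmLower}
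If $0\leq T<N$, then $d_n(T)=1$.
\end{theorem}

\begin{proof}
Fix $X_0$. For each of the $N^T$ sequences of planes, $X_T$ lies in a smooth image of a $T$-dimensional torus. Since $T<N=\dim\so$, each image is a compact $\mu$-null set. Their union is $\mu$-null and contains $X_T$ with probability one.
\end{proof}

For the upper bound, we integrate Lemma \ref{LemmaGradient} along a path.

\begin{theorem}[Intermediate Upper Bound]\label{ThmIntermediate}
For all $T\geq1$,
\[
d_n(T)\leq3\,\E\|Q\|+10\pi\sqrt{n/2}\,\sum_{t=1}^T\E\|\partial_tQ\|.
\]
\end{theorem}

\begin{proof}
Call the right-hand side $\Delta$. Let $f:\so\to[0,1]$ be smooth and let $x,y\in\so$. By Lemma \ref{LemmaDiameter}, $y=e^hx$ with $|h|\leq\pi\sqrt{n/2}$. Applying Lemma \ref{LemmaGradient} at $z=e^{rh}x$ and integrating over $0\leq r\leq1$ gives
\[
\big|\E[\chi f(Wx)]-\E[\chi f(Wy)]\big|\leq10\pi\sqrt{n/2}\,\sum_{t=1}^T\E\|\partial_tQ\|.
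\]
By \eqref{IneqCutoff}, both $\E[(1-\chi)f(Wx)]$ and $\E[(1-\chi)f(Wy)]$ lie in $[0,3\,\E\|Q\|]$. Therefore $|\E f(Wx)-\E f(Wy)|\leq\Delta$. Averaging over $y\sim\mu$ and using the invariance of Haar measure,
\[
\Big|\E f(Wx)-\int f\,d\mu\Big|\leq\Delta.
\]
Finite Borel measures on $\so$ are regular, so the indicator of any Borel set is a limit in $L^1(\mathcal{L}(Wx)+\mu)$ of smooth $[0,1]$-valued functions. Hence $\|\mathcal{L}(Wx)-\mu\|_\TV\leq\Delta$ for every $x$.
\end{proof}

\section{Products of Random Projections}\label{SecProjections}

It remains to show that $Q$ and its derivatives are small.

\begin{lemma}[Size of the Residual]\label{LemmaContraction}
$\E\|Q\|^2=N(1-\frac1N)^T$.
\end{lemma}

\begin{proof}
Fix $h\in\lag$ and condition on $(i_s,\theta_s)_{s<t}$. This determines $Q_{t-1}h$, while $v_t$ is uniform on the orthonormal basis $\{W_{t-1}^{-1}a_iW_{t-1}\}_{i=1}^N$. So the conditional expectation of
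\[
|Q_th|^2=|Q_{t-1}h|^2-\la v_t,Q_{t-1}h\ra^2
\]
is $(1-\frac1N)|Q_{t-1}h|^2$. Iterate, and sum over $h=a_1,\ldots,a_N$.
\end{proof}

\begin{lemma}[Derivatives of the Residual]\label{LemmaBernstein}
$\E\|\partial_tQ\|^2\leq16\,\E\|Q\|^2$ for $1\leq t\leq T$.
\end{lemma}

\begin{proof}
By Parseval's identity, a trigonometric polynomial $p$ of degree at most $4$ satisfies Bernstein's inequality $\int_0^{2\pi}|p'|^2\leq16\int_0^{2\pi}|p|^2$. By Lemma \ref{LemmaDegree}, this applies to each entry of $Q$ as a function of $\theta_t$. Sum over the entries, and average over the planes and the other angles.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}

The statement for $T<N$ is Theorem \ref{ThmLower}. For the upper bound, put $\epsilon=\frac{n}{\sqrt2}e^{-T/n^2}$. Since $N\leq n^2/2$, Lemma \ref{LemmaContraction} gives $\E\|Q\|^2\leq\epsilon^2$. By the Cauchy--Schwarz inequality and Lemma \ref{LemmaBernstein}, $\E\|Q\|\leq\epsilon$ and $\E\|\partial_tQ\|\leq4\epsilon$. Theorem \ref{ThmIntermediate} now yields
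\[
d_n(T)\leq\Big(\frac{3n}{\sqrt2}+20\pi\,n^{3/2}\,T\Big)e^{-T/n^2}\leq65\,n^{3/2}\,T\,e^{-T/n^2},
\]
which is \eqref{IneqMain}. The right-hand side is decreasing in $T$ for $T\geq n^2$, so
\[
d_n(T)\leq\frac{260\log(n)}{\sqrt n}\qquad\text{for all }T\geq4n^2\log(n).
\]
This tends to $0$ as $n\to\infty$. \qed

\section{Discussion}

Three features of the walk drive the proof. The generators $a_i$ form an orthonormal basis, which makes the residual decay. The angles are uniform on a circle, so integration by parts produces no extra terms. Finally, each rotation acts on $\lag$ with bounded frequencies, which lets the residual control its own derivatives.

These estimates cannot reach the order $n^2$ of \cite{Jiang26}. Lemma \ref{LemmaContraction} is an identity, and it shows that $\E\|Q\|^2$ stays above $1$ until $T$ is about $N\log(N)$.

\appendix

\section{Proofs of Technical Lemmas}\label{SecApp}

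\begin{proof}[Proof of Lemma \ref{LemmaIdentities}]
Since $\partial_tR_t=R_ta_{i_t}$ and $R_T\cdots R_t=WW_{t-1}^{-1}$, we have $\partial_tW=WW_{t-1}^{-1}a_{i_t}W_{t-1}=Wv_t$. For \eqref{EqTelescope}, sum the identity $Q_{t-1}k-Q_tk=\la v_t,Q_{t-1}k\ra v_t$ over $1\leq t\leq T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaDegree}]
Let $A_s=\Ad(R_s)$ and $P_s=\Pi_{a_{i_s}}$. The orthogonal map $\Ad(W_{s-1})$ sends $v_s$ to $a_{i_s}$, so $\Ad(W_{s-1})\Pi_{v_s}=P_s\Ad(W_{s-1})$. Hence $\Ad(W_s)Q_s=A_sP_s\,\Ad(W_{s-1})Q_{s-1}$, and by induction
\[
Q=A_1^{-1}\cdots A_T^{-1}\,(A_TP_T)\cdots(A_1P_1).
\]
The projections $P_s$ involve no angles, so $\theta_t$ occurs only in the two factors $A_t^{-1}$ and $A_t$. Their entries are quadratic in the entries of $R_t$, and so have degree at most $2$ in $\theta_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaDiameter}]
In a suitable orthonormal basis, an element of $\so$ rotates at most $n/2$ mutually orthogonal planes through angles $\alpha_j\in[-\pi,\pi]$ and fixes their orthogonal complement. It is the exponential of the corresponding block-diagonal skew-symmetric matrix $h$, and $|h|^2=\sum_j\alpha_j^2\leq\pi^2n/2$.
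\end{proof}

\end{document}
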